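\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fpf}{\mathcal{F}^{\phi}_p}
\newcommand{\Fqf}{\mathcal{F}^{\phi}_q}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Integral operators and test polynomials]
{Integral operators on weighted Fock spaces via explicit test polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Constantin and Pel\'aez describing the bounded and the compact integral operators $T_g:\Fpf\to\Fqf$, $0<p,q<\infty$, for rapidly increasing radial functions $\phi$. Peak functions built from infinite products are replaced by a monomial times a power of a Dirichlet kernel, and one local estimate yields the Littlewood-Paley formula. The proof needs fewer hypotheses on $\phi$, and it also gives the corresponding embedding theorem.
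\end{abstract}
\maketitle

\section{Introduction}

Write $H(\C)$ for the entire functions and $m$ for area measure. A function on $[0,\infty)$ will be identified with its radial extension to $\C$; thus $\phi'(z)$ means $\phi'(|z|)$. For real $\phi\in C^2[0,\infty)$, $0<p<\infty$ and measurable $u$, put
$$
\|u\|_p^p=\int_\C|u|^pe^{-p\phi}\,dm,\qquad \Fpf=\{f\in H(\C):\|f\|_p<\infty\}.
$$
Unweighted norms are written $\|\cdot\|_{L^p}$. The notation $X\lesssim Y$ stands for $X\le CY$, where $C$ depends only on the weight, the exponents and other fixed parameters, and $X\asymp Y$ stands for $X\lesssim Y\lesssim X$. Our subject is the operator
$$
T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad g\in H(\C).
$$

We say that $\phi\in\J$ if $\Delta\phi(r)=\phi''(r)+\phi'(r)/r>0$ for $r>0$ and there is a bounded differentiable function $\tau:[0,\infty)\to(0,\infty)$ with
\begin{equation}\label{class}
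\Delta\phi(r)\asymp\tau(r)^{-2}\quad(r\ge1),\qquad \lim_{r\to\infty}\tau'(r)=0.
\end{equation}
Examples are $r^a$ with $a\ge2$, $e^r$ and $e^{e^r}$. Constantin and Pel\'aez \cite{CP} work in a subclass $\I\subset\J$. They require in addition that $\tau$ decrease to $0$, and that either $r^C\tau(r)$ be eventually increasing for some $C$ or $\tau'\log(1/\tau)\to0$. For $\phi\in\I$, the following is their main result \cite[Theorem 3]{CP}. The Gaussian weight had been treated in \cite{C}.

\begin{theorem}\label{main}
Let $\phi\in\J$ and $g\in H(\C)$, and consider $T_g:\Fpf\to\Fqf$.
\begin{enumerate}
\item[$(I)$] Suppose $0<p\le q<\infty$, and set
$$
B(z)=\frac{|g'(z)|\,(\Delta\phi(z))^{\frac1p-\frac1q}}{1+\phi'(z)}.
$$
\begin{enumerate}
\item[$(a)$] $T_g$ is bounded if and only if $\sup_{|z|\ge1}B(z)<\infty$.
\item[$(b)$] $T_g$ is compact if and only if $B(z)\to0$ as $|z|\to\infty$.
\end{enumerate}
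\item[$(II)$] Suppose $0<q<p<\infty$, and set $s=\frac{pq}{p-q}$. Then compactness and boundedness of $T_g$ are each equivalent to $\frac{g'}{1+\phi'}\in L^s(\C,dm)$.
\end{enumerate}
\end{theorem}

If $p=q$ or $\phi'(0)=0$, then $B$ is bounded near the origin and the supremum may be taken over $\C$, as it is written in \cite{CP}. In the remaining case $\Delta\phi(z)\sim\phi'(0)/|z|$ as $z\to0$, and the condition has to be read away from the origin, as it is in \cite[Section 7, Example 2]{CP}.

In \cite{CP}, Theorem \ref{main} is deduced from a Littlewood-Paley formula and a Carleson embedding theorem. The first is obtained by discretizing integral means, following \cite{PavP}. The second, as in \cite{PP}, rests on Oleinik's covering lemma \cite{O}, Khinchine's inequality, and the peak functions of Borichev, Dhuez and Kellay \cite{BDK}. These functions are the deepest ingredient. They come from atomizing $\Delta\phi\,dm$, estimating the resulting infinite product, and comparing it with partial products of the Weierstrass $\sigma$-function. The extra conditions defining $\I$ are inherited from that construction. Simpler arguments are known for sup-norm spaces \cite{AD2,BT}, and $\bar\partial$ methods are available when $\Delta\phi$ is doubling \cite{MMO,LWZ}, but neither approach covers Theorem \ref{main}.

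Our test functions are constant multiples of the polynomials
$$
z^n\Bigl(1+\frac za+\dots+\frac{z^{L-1}}{a^{L-1}}\Bigr)^k,\qquad
n=\lceil|a|\phi'(a)\rceil,\quad L\asymp\frac{|a|}{\tau(a)}.
$$
After multiplication by $e^{-\phi}$ they decay away from the circle $|z|=|a|$ because $r\phi'(r)$ increases, and their sums along that circle are controlled by Parseval's identity. The rest of the proof uses subharmonicity, Cauchy's estimate, H\"older's inequality and Montel's theorem. It needs no covering lemma, no Khinchine inequality and no embedding theorem. In fact the same argument also proves the embedding theorem \cite[Theorem 1]{CP}, which we record as a byproduct. Put $D_A(z)=\{w:|w-z|<A\tau(z)\}$.

\begin{theorem}\label{carleson}
Let $\phi\in\J$ and $\delta>0$. For a finite positive Borel measure $\mu$ on $\C$, set $\widehat\mu(z)=\tau(z)^{-2}\int_{D_\delta(z)}e^{q\phi}\,d\mu$, and consider the inclusion $I_d:\Fpf\to L^q(\mu)$.
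\begin{enumerate}
\item[$(I)$] If $0<p\le q<\infty$, then $\|I_d\|^q\asymp\sup_\C\tau^{2-2q/p}\widehat\mu$, and $I_d$ is compact if and only if $\tau^{2-2q/p}\widehat\mu$ tends to $0$ at infinity.
\item[$(II)$] If $0<q<p<\infty$, then compactness and boundedness of $I_d$ are each equivalent to $\widehat\mu\in L^{\frac p{p-q}}(\C,dm)$.
\end{enumerate}
\end{theorem}

Several ideas below are borrowed. The reduction of $T_g$ to multiplication by $g'$ is that of \cite{CP,PP}, and testing on sums with random signs is due to Luecking \cite{Lue}. Local comparison of $\phi$ with a harmonic function is standard \cite{O,BDK,PP}. Blocks of monomials adapted to a radial weight appear in the work of Lusky \cite{Lus}, and Abakumov and Doubtsov \cite{AD1} choose monomials from tangents to $\phi(e^t)$. A polar grid like ours carries the zeros of the products in \cite{BDK}, and powers of the Dirichlet kernel go back to Jackson's work on approximation.

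Section \ref{prelim} contains the local estimate and the test polynomials, and Section \ref{secLP} the Littlewood-Paley formula. Theorem \ref{main} is proved in Section \ref{secmain}. Section \ref{seccar}, on which nothing else depends, treats Theorem \ref{carleson}.

\section{Preliminaries}\label{prelim}

From now on $\phi\in\J$, and
$$
\nu(r)=r\phi'(r),\qquad \rho(r)=\frac1{1+\phi'(r)}.
$$
Since $\nu(0)=0$ and $\nu'(r)=r\Delta\phi(r)$, the function $\nu$ is increasing and $\phi'\ge0$. Moreover, $\nu'(r)\asymp r/\tau(r)^2$ for $r\ge1$.

\subsection{Some technical tools}

\begin{lemma}\label{weight}
Fix $A>0$.
\begin{enumerate}
\item[$(a)$] $\tau(w)/\tau(z)\to1$ as $|z|\to\infty$, uniformly for $w\in D_A(z)$.
\item[$(b)$] $\tau(r)\phi'(r)\to\infty$ as $r\to\infty$. In particular, $\phi'(r)\to\infty$ and $\rho\lesssim\tau$.
\item[$(c)$] $\tau(w)\asymp\tau(z)$ and $\rho(w)\asymp\rho(z)$ for $z\in\C$ and $w\in D_A(z)$.
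\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ follows from the mean value theorem, as $\tau$ is bounded and $\tau'\to0$. By $(a)$, for all large $r$,
$$
r\phi'(r)\ge\int_{r-A\tau(r)}^r\nu'(t)\,dt\ge\frac{cAr}{\tau(r)},
$$
with $c>0$ independent of $A$. Since $A$ is arbitrary, $(b)$ follows. For $r\ge1$ we then have
$$
|(\log\rho)'|=\rho\,\Bigl|\Delta\phi-\frac{\phi'}r\Bigr|\lesssim\frac\rho{\tau^2}+\frac1r\lesssim\frac1\tau .
$$
Together with $(a)$, this gives $(c)$ for large $|z|$. On bounded sets $(c)$ holds by continuity and positivity.
\end{proof}

For continuous $u$ define the local maximal function
$$
M_Au(z)=\sup_{w\in D_A(z)}|u(w)|e^{-\phi(w)}.
$$

\begin{lemma}\label{maximal}
Fix $A>0$ and $0<p<\infty$. For $f\in H(\C)$,
\begin{gather}
M_Af\lesssim\tau^{-2/p}\|f\|_p,\label{point}\\
\|M_Af\|_{L^p}+\|M_A(\rho f')\|_{L^p}\lesssim\|f\|_p,\label{max}\\
\|\rho\,M_Af\|_{L^p}\lesssim\|\rho f\|_p.\label{maxrho}
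\end{gather}
\end{lemma}

\begin{proof}
All three come from the local estimate
\begin{equation}\label{local}
M_{A+1}f(z)^p+M_A(\rho f')(z)^p\lesssim\frac1{\tau(z)^2}\int_{D_{A+2}(z)}|f|^pe^{-p\phi}\,dm.
\end{equation}
To prove it, note that $\phi$ is within $O(1)$ of a harmonic function $H$ on $D_{A+2}(z)$. For $z$ in a bounded set take $H=0$. For large $r=|z|$ take $H(w)=\phi(r)+\nu(r)\log(|w|/r)$, so that
$$
\phi(w)-H(w)=\int_r^{|w|}\bigl(\nu(t)-\nu(r)\bigr)\frac{dt}t=O(1),
$$
because $|\nu(t)-\nu(r)|\lesssim r/\tau(r)$ in this range. The function $|f|^pe^{-pH}$ is subharmonic. Its sub-mean value inequality on discs of radius $\tau(z)$ bounds the first term of \eqref{local}.

Next, for $w\in D_A(z)$, apply Cauchy's estimate on the disc with center $w$ and radius $\min\{\rho(z),\tau(z)\}\asymp\rho(w)$. There $\phi=\phi(w)+O(1)$, by $0\le\phi'\le1/\rho$ and Lemma \ref{weight}$(c)$. Hence $M_A(\rho f')\lesssim M_{A+1}f$, and \eqref{local} is proved.

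Clearly \eqref{local} implies \eqref{point}. For fixed $w$, the points $z$ with $w\in D_{A+2}(z)$ satisfy $\tau(z)\asymp\tau(w)$ and $\rho(z)\asymp\rho(w)$, so they form a set of area $\lesssim\tau(w)^2$. Integrating \eqref{local} against $dm$ and against $\rho^p\,dm$, we get \eqref{max} and \eqref{maxrho} from Fubini's theorem.
\end{proof}

\subsection{Test functions}

\begin{proposition}\label{test}
Let $0<p<\infty$. There are a countable partition of $\C$ into bounded Borel sets $S$, called cells, and polynomials $f_S$ such that:
\begin{enumerate}
\item[$(i)$] $m(S)\asymp\tau(z)^2$ and $\diam S\lesssim\tau(z)$ for $z\in S$;
\item[$(ii)$] $|f_S|e^{-\phi}\gtrsim1$ on $\overline S$;
\item[$(iii)$] $\bigl\|\sum c_Sf_S\bigr\|_p^p\lesssim\sum|c_S|^pm(S)$ for all finite sums;
\item[$(iv)$] for every $n$, all but finitely many $f_S$ are divisible by $z^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
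Put $\alpha=p/(p+1)$ and fix an integer $k\ge2/\alpha$. Let $r_0=0$, $r_1\ge1$ and $r_{j+1}=r_j+\tau(r_j)$ for $j\ge1$. Then $r_j\to\infty$, as $\tau$ is positive and continuous. With $\nu_j=\nu(r_j)$ and $N_j=r_j/\tau(r_j)$, Lemma \ref{weight} gives, uniformly in $r_1$,
\begin{equation}\label{steps}
\nu_{j+1}-\nu_j\asymp N_j\asymp N_{j+1},\qquad \log\frac{r_{j+1}}{r_j}\asymp\frac1{N_j},\qquad j\ge1.
\end{equation}
Fix $r_1$ so large that $\nu_{j+1}-\nu_j\ge k$ for all $j\ge1$. Let $\Omega_j=\{r_j\le|z|<r_{j+1}\}$.

\smallskip\noindent\emph{Monomials.}
For $j\ge1$ and $\nu_j\le n\le\nu_{j+1}$, consider
$$
v_{j,n}(z)=\Bigl(\frac{|z|}{r_j}\Bigr)^ne^{\phi(r_j)-\phi(z)}=\exp\int_{r_j}^{|z|}\bigl(n-\nu(t)\bigr)\frac{dt}t .
$$
By \eqref{steps}, the part of this oriented integral inside $[r_j,r_{j+1}]$ is $O(1)$. Every other part is nonpositive, because $\nu$ increases. On an interval $[r_h,r_{h+1}]$ with $h\ge1$ and $|h-j|\ge2$, the quantity $|n-\nu(t)|$ is at least $\nu_h-\nu_{h-1}$ if $h>j$, and at least $\nu_{h+2}-\nu_{h+1}$ if $h<j$. Both are comparable to $N_h$, so crossing such an interval contributes at most $-c$, for a fixed $c>0$. Therefore
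\begin{equation}\label{mono}
v_{j,n}\asymp1\ \text{ on }\overline{\Omega}_j,\qquad v_{j,n}\lesssim e^{-c|l-j|}\ \text{ on }\Omega_l,\quad l\ge0.
\end{equation}

\smallskip\noindent\emph{Construction.}
The disc $\Omega_0$ is one cell, with $f_{\Omega_0}=1$. For $j\ge1$ put
$$
n_j=\lceil\nu_j\rceil,\qquad L_j=\Bigl\lfloor\frac{\nu_{j+1}-\nu_j}k\Bigr\rfloor\asymp N_j,\qquad
P_j(\zeta)=\frac1{L_j}\sum_{n=0}^{L_j-1}\zeta^n .
$$
Cut $\Omega_j$ into $L_j$ congruent cells, one for each root $\omega$ of $\omega^{L_j}=1$:
$$
S=\Bigl\{z\in\Omega_j:-\frac\pi{L_j}<\arg\frac z\omega\le\frac\pi{L_j}\Bigr\},\qquad
f_S(z)=e^{\phi(r_j)}\Bigl(\frac z{r_j}\Bigr)^{n_j}P_j\Bigl(\frac z{r_j\omega}\Bigr)^k .
$$
The cell $S$ has radial width $\tau(r_j)$ and arcs of length comparable to $r_j/L_j\asymp\tau(r_j)$, which gives $(i)$. Since $n_j\to\infty$, we have $(iv)$.

\smallskip\noindent\emph{Proof of $(ii)$.}
This is clear for $\Omega_0$. Otherwise write $z\in\overline S$ as $r_j\omega e^w$, where by \eqref{steps} both $w$ and $L_jw$ lie in a fixed rectangle $[0,C]+i[-\pi,\pi]$. The entire function $E(w)=(e^w-1)/w$ has no zeros in that rectangle. Hence $|P_j(e^w)|=|E(L_jw)/E(w)|\asymp1$, and \eqref{mono} gives $(ii)$.

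\smallskip\noindent\emph{Proof of $(iii)$.}
Parseval's identity on the group of $L_j$-th roots of unity gives
$$
\sum_\omega|P_j(\zeta/\omega)|^2=\frac1{L_j}\sum_{n=0}^{L_j-1}|\zeta|^{2n}\le\max\{1,|\zeta|\}^{2(L_j-1)}.
$$
As $k\alpha\ge2$, it follows that $\sum_\omega|P_j(\zeta/\omega)|^{k\alpha}\le\max\{1,|\zeta|\}^{k\alpha(L_j-1)}$. Put $u_S=|f_S|e^{-\phi}$. Both $n_j$ and $n_j'=n_j+k(L_j-1)$ lie in $[\nu_j,\nu_{j+1}]$, so \eqref{mono} yields
\begin{equation}\label{key}
\sum_{S\subset\Omega_j}u_S^\alpha\le\max\{v_{j,n_j},v_{j,n_j'}\}^\alpha\lesssim e^{-c\alpha|l-j|}\quad\text{on }\Omega_l .
\end{equation}
By Lemma \ref{weight}$(a)$, $m(\Omega_{l+1})/m(\Omega_l)\to1$, and hence $m(\Omega_l)\lesssim e^{c\alpha|l-j|/2}m(\Omega_j)$. So the integral over $\C$ of the left side of \eqref{key} is $\lesssim m(\Omega_j)$. Its $L_j$ terms are rotations of one another, and therefore have equal integrals. This gives the first of the estimates
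$$
\int_\C u_S^\alpha\,dm\lesssim m(S),\qquad \sum_Su_S^\alpha\lesssim1,
$$
and the second follows by summing \eqref{key} over $j$. The cell $\Omega_0$ may be included in both, since $\phi'\to\infty$. Finally $u_S=u_S^{\alpha/p}u_S^\alpha$, so
$$
\Bigl(\sum_S|c_S|u_S\Bigr)^p\lesssim\max_S|c_S|^pu_S^\alpha\le\sum_S|c_S|^pu_S^\alpha .
$$
Integration gives $(iii)$.
\end{proof}

\section{A Littlewood-Paley formula}\label{secLP}

For $\phi\in\I$ the next statement is due to Constantin and Pel\'aez \cite[Section 3]{CP}.

\begin{proposition}\label{LP}
If $0<p<\infty$, then $\|f\|_p\asymp|f(0)|+\|\rho f'\|_p$ for $f\in H(\C)$.
\end{proposition}

\begin{proof}
The inequality $\gtrsim$ is contained in \eqref{point} and \eqref{max}. For the other one, let $z=re^{i\theta}$ with $r$ large, and put $\sigma(z)=(r-\tau(r))e^{i\theta}$. By Lemma \ref{weight}, $\phi'\ge c/\rho(r)$ on $[r-\tau(r),r]$, so $e^{\phi(t)-\phi(r)}\le e^{-c(r-t)/\rho(r)}$ for $t$ in this interval. Integrating $f'$ from $\sigma(z)$ to $z$, we obtain
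\begin{equation}\label{back}
|f(z)|e^{-\phi(z)}\le e^{-c\tau(r)/\rho(r)}\,|f(\sigma(z))|e^{-\phi(\sigma(z))}+c^{-1}\rho(z)M_1(f')(z).
\end{equation}
As $r\to\infty$, we have $\tau/\rho\to\infty$, and the Jacobian $(1-\tau'(r))(1-\tau(r)/r)$ of $\sigma$ tends to $1$. Choose $R_0$ so that on $\{|z|\ge R_0\}$ the estimate \eqref{back} holds, $2^pe^{-cp\tau/\rho}\le\frac14$, and $\sigma$ is Lipschitz and injective with Jacobian at least $\frac12$.

Let $I(R)=\int_{|z|<R}|f|^pe^{-p\phi}\,dm$. Raise \eqref{back} to the power $p$, integrate over $R_0\le|z|<R$, and apply \eqref{maxrho} to $f'$. The result is
$$
I(R)\le I(R_0)+\tfrac12I(R)+C\|\rho f'\|_p^p .
$$
By subharmonicity of $|f'|^p$,
$$
I(R_0)\lesssim|f(0)|^p+\max_{|z|\le R_0}|f'(z)|^p\lesssim|f(0)|^p+\|\rho f'\|_p^p .
$$
Subtract the finite quantity $\frac12I(R)$ and let $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

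Put $G=\rho|g'|$, and let
$$
(\gamma,s)=\Bigl(\frac1p-\frac1q,\ \infty\Bigr)\ \text{ if }p\le q,\qquad
(\gamma,s)=\Bigl(0,\ \frac{pq}{p-q}\Bigr)\ \text{ if }q<p .
$$
By \eqref{class} and the continuity of $\tau^{-2\gamma}G$, it is enough to show that
\begin{equation}\label{goal}
\|T_g\|\asymp\|\tau^{-2\gamma}G\|_{L^s},
\end{equation}
and that $T_g$ is compact if and only if
\begin{equation}\label{tail}
\lim_{R\to\infty}\|\tau^{-2\gamma}G\|_{L^s(|z|>R)}=0.
\end{equation}
When $q<p$, condition \eqref{tail} is equivalent to $G\in L^s$.

\subsection{Proof of $(I)$ and $(II)$: sufficiency}\label{suff}
Fix any $A>0$. Since $T_gf(0)=0$ and $(T_gf)'=fg'$, Proposition \ref{LP} gives
\begin{equation}\label{upper}
\|T_gf\|_q\lesssim\|G\,M_Af\|_{L^q}.
\end{equation}
For every Borel set $U\subset\C$ we have
\begin{equation}\label{holder}
\|G\,M_Af\|_{L^q(U)}\lesssim\|\tau^{-2\gamma}G\|_{L^s(U)}\|f\|_p .
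\end{equation}
If $q<p$, this is H\"older's inequality and \eqref{max}. If $p\le q$, then \eqref{point} gives $(M_Af)^q\lesssim\tau^{-2\gamma q}\|f\|_p^{q-p}(M_Af)^p$, and we use \eqref{max} again. Taking $U=\C$ proves $\lesssim$ in \eqref{goal}.

Now assume \eqref{tail}, and let $\|f_n\|_p\le1$. By \eqref{point}, Montel's theorem and Fatou's lemma, we may pass to a subsequence converging locally uniformly to some $f$ with $\|f\|_p\le1$. By \eqref{upper} and \eqref{holder}, for every $R$,
$$
\limsup_{n\to\infty}\|T_g(f_n-f)\|_q\lesssim\|\tau^{-2\gamma}G\|_{L^s(|z|>R)}.
$$
Letting $R\to\infty$, we see that $T_g$ is compact.

\subsection{Proof of $(I)$: necessity}\label{necI}
Take the cells and polynomials of Proposition \ref{test}, and choose $A$ so that $\overline S\subset D_A(z)$ whenever $z\in S$. Let $b_S=G(w_S)$ be the maximum of $G$ on $\overline S$. On $S$ we have $b_S|f(w_S)|e^{-\phi(w_S)}\le M_A(\rho\,(T_gf)')$. Thus \eqref{max} gives, whatever the order of $p$ and $q$,
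\begin{equation}\label{lower}
\sum_Sm(S)\,b_S^q\,|f(w_S)|^qe^{-q\phi(w_S)}\lesssim\|T_gf\|_q^q,\qquad f\in H(\C).
\end{equation}

Let $p\le q$ and put $e_S=m(S)^{-1/p}f_S$, so that $\|e_S\|_p\lesssim1$ by $(iii)$. By $(i)$, $(ii)$ and \eqref{lower},
\begin{equation}\label{one}
\sup_{z\in S}\tau(z)^{-2\gamma}G(z)\asymp m(S)^{-\gamma}b_S\lesssim\|T_ge_S\|_q .
\end{equation}
This proves $\gtrsim$ in \eqref{goal}. Suppose that $T_g$ is compact, and enumerate the cells. Norm convergence implies locally uniform convergence by \eqref{point}, so by $(iv)$ every limit point of the sequence $(T_ge_S)$ has all its Taylor coefficients equal to zero. Hence $\|T_ge_S\|_q\to0$, and \eqref{one} gives \eqref{tail}.

\subsection{Proof of $(II)$: necessity}\label{necII}
Let $q<p$ and let $T_g$ be bounded. For a finite family $\mathcal E$ of cells and signs $\varepsilon_S=\pm1$, put
$$
X=\sum_{S\in\mathcal E}m(S)\,b_S^s,\qquad f_\varepsilon=\sum_{S\in\mathcal E}\varepsilon_S\,b_S^{s/p}f_S .
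$$
By $(iii)$, $\|f_\varepsilon\|_p^p\lesssim X$. Write $\mathbb E$ for the average over all choices of signs. Pair the choices that differ only at $S$, and use $\max\{|x+y|,|x-y|\}\ge|y|$ and $(ii)$. This gives
\begin{equation}\label{signs}
\mathbb E\,|f_\varepsilon(w)|^q\ge\tfrac12\,b_S^{sq/p}|f_S(w)|^q\gtrsim b_S^{sq/p}e^{q\phi(w)},\qquad w\in\overline S,\ S\in\mathcal E.
\end{equation}
Since $q+sq/p=s$, averaging \eqref{lower} with $f=f_\varepsilon$ yields $X\lesssim\|T_g\|^qX^{q/p}$, that is, $X\lesssim\|T_g\|^s$. As $\mathcal E$ is arbitrary,
$$
\int_\C G^s\,dm\le\sum_Sm(S)\,b_S^s\lesssim\|T_g\|^s .
$$
This gives \eqref{goal} and \eqref{tail}, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{carleson}}\label{seccar}

Keep $\gamma$ and $s$, and now let $G=\widehat\mu^{1/q}$. This function is locally bounded and lower semicontinuous, so suprema and essential suprema of $\tau^{-2\gamma}G$ over open sets agree. We must prove \eqref{goal} and the criterion \eqref{tail} for $I_d$.

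By Lemma \ref{weight}$(c)$, the set $\{z:w\in D_\delta(z)\}$ contains $D_c(w)$ for a fixed $c>0$. Fubini's theorem therefore gives
$$
\int_\C|f|^q\,d\mu\lesssim\int_\C\frac1{\tau(z)^2}\int_{D_\delta(z)}|f|^q\,d\mu\,dm(z)\le\|G\,M_\delta f\|_{L^q}^q .
$$
This replaces \eqref{upper}, and Section \ref{suff} gives sufficiency.

For necessity, define $b_S$ by $m(S)b_S^q=\int_Se^{q\phi}\,d\mu$. Call $(S,S')$ a close pair if $S'$ meets $D_\delta(z)$ for some $z\in S$. By $(i)$ and Lemma \ref{weight}$(c)$, such a pair satisfies $m(S')\asymp m(S)$ and $\diam(S\cup S')\lesssim m(S)^{1/2}$. Comparing areas, we see that each cell belongs to boundedly many close pairs. Hence $G\lesssim\max b_{S'}$ on $S$, the maximum being over close pairs $(S,S')$, and it suffices to estimate the numbers $b_S$.

If $p\le q$, then $(ii)$ gives $m(S)^{-\gamma}b_S\lesssim\|e_S\|_{L^q(\mu)}\lesssim\|I_d\|$. By \eqref{point}, Montel's theorem and $(iv)$, the sequence $(e_S)$ tends to $0$ pointwise. So $\|e_S\|_{L^q(\mu)}\to0$ when $I_d$ is compact, and $(I)$ follows.

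If $q<p$, define $X$ and $f_\varepsilon$ as in Section \ref{necII}. Integrating \eqref{signs} over $S$ with respect to $\mu$ and summing over $\mathcal E$, we get
$$
X\lesssim\mathbb E\,\|f_\varepsilon\|_{L^q(\mu)}^q\lesssim\|I_d\|^qX^{q/p}.
$$
Thus $\int_\C G^s\,dm\lesssim\sum_Sm(S)b_S^s\lesssim\|I_d\|^s$, and $(II)$ follows. \qed

\end{document}
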